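\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib,a4wide}
\usepackage[colorlinks]{hyperref}

\def\esp{\mathbb E}
\def\pr{\mathbb P}
\def\Rset{\mathbb R}
\def\rmd{\mathrm d}
\def\rme{\mathrm e}
\def\rmi{\mathrm i}
\def\ind{\mathbf 1}
\def\mcb{\mathcal B}
\def\mci{\mathcal I}
\def\mcx{\mathcal X}
\def\mcr{\mathcal R}
\def\bV{\mathbf V}
\def\bbX{\mathbb X}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{hypothesis}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Minimax estimation of conditional laws after extreme events in stochastic volatility processes with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the limiting law of future values of a heavy tailed stochastic volatility process, given an extreme event in the past. The central limit theorem of Kulik and Soulier for this problem has a rate which deteriorates with the number $h$ of observations required to be extreme: with second order parameter $\zeta$, it is at best $n^{-\zeta/(2\zeta+h)}$. We show that this loss can be avoided. An estimator based on the analytic continuation of a ratio of Mellin transforms attains the rate $n^{-\zeta/(2\zeta+1)}$ for every $h$, and $n^{-\zeta/(2\zeta+1)}\vee n^{H-1}$ under long memory with Hurst index $H$. These rates are minimax. We also prove functional limit theorems, including on the boundary between the short and long memory regimes. If the tail index is known and the volatility has enough moments, the rate is arbitrarily close to $n^{-1/2}$ under weak dependence, without any second order condition.
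\end{abstract}

\section{Introduction}

Returns on financial assets have heavy tails, and their magnitudes remain correlated over long periods. The stochastic volatility (SV) process assigns these two effects to separate factors:
\begin{equation}
 Y_j=\sigma(X_j)Z_j\;,\qquad j\in\mathbb Z\;.
\end{equation}
The positive measurable function $\sigma$ is unknown. The sequence $\{X_j\}$ is stationary and Gaussian, with standard normal marginals and autocovariances $\gamma_n$. Throughout the paper, it is either weakly dependent,
\begin{equation}\label{eq:weak}
 \sum_{n\geq1}|\gamma_n|<\infty\;,
\end{equation}
or has long memory,
\begin{equation}\label{eq:lrd}
 \gamma_n=n^{2H-2}\ell(n)\;,\qquad H\in(1/2,1)\;,\quad \ell\text{ slowly varying}.
\end{equation}
The $Z_j$ are i.i.d.\ and independent of $\{X_j\}$. Their distribution function $F_Z$ is unknown, and $\bar F_Z=1-F_Z$ is regularly varying at infinity with index $-\alpha<0$.

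An extreme observation carries information on the volatility, hence on the observations that follow. To measure this effect, \citet{KS13} introduced a variant of the extremogram of \citet{DM09}: for integers $1\leq h<m$ and $h'\geq0$,
\begin{equation}\label{eq:rho}
 \rho(B)=\lim_{t\to\infty}\pr\big((Y_m,\dots,Y_{m+h'})\in B\mid (Y_1,\dots,Y_h)\in tA\big)\;.
\end{equation}
They estimate $\rho(B)$ by the frequency of $B$ after those windows of the sample which fall in $tA$, where $t$ is the $(k+1)$-th largest of $n$ observations. Their main result (Theorems~2 and~4; we use the numbering of the arXiv version) is a central limit theorem with normalization $\{n(k/n)^\beta\}^{1/2}$, replaced by a long memory limit when $k$ is large. Here $\beta$ is the number of coordinates which must be large for the conditioning event to occur. Suppose that $\bar F_Z(z)=cz^{-\alpha}\{1+O(z^{-\alpha\zeta})\}$ and $A=(1,\infty)^h$, so that $\beta=h$. The bias condition of their Corollary~6 then restricts the normalization to $o(n^{\zeta/(2\zeta+h)})$.

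Later work has enlarged the class of models. Conditional limits under extremal independence were studied by \citet{KS15}. \citet{BKS20} estimate them for $\beta$-mixing sequences, given a single exceedance. The tail empirical process of the long memory SV model is treated by \citet{KS11} and, with leverage, by \citet{BIK19}. \citet{SOS26} obtain limit theorems for extremograms of long memory linear processes. The estimators in these papers are built on exceedances. We know of no faster rate for~(\ref{eq:rho}) than that of \citet{KS13}, and of no lower bound.

The aim of this paper is to find the optimal rate. It turns out that, in the SV model, $\rho$ can be estimated without using the occurrences of the conditioning event. Our results are the following.
\begin{itemize}
\item Up to a small remainder, our estimator behaves as if the volatilities were observed (Theorem~\ref{thm:expansion}). Extreme observations are needed only to estimate $\alpha$.
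\item It satisfies a functional central limit theorem with the normalization $\sqrt k$ of the Hill estimator, whatever $A$ and $\beta$ (Theorem~\ref{thm:weak}). Under long memory, we obtain the limit in both regimes and on their boundary, with no assumption on Hermite ranks (Theorem~\ref{thm:lrd}).
\item Its rate is $n^{-\zeta/(2\zeta+1)}$ under~(\ref{eq:weak}) and $n^{-\zeta/(2\zeta+1)}\vee\gamma_n^{1/2}$ under~(\ref{eq:lrd}). These rates are minimax (Theorem~\ref{thm:minimax}). The exponent of the remainder is also optimal (Proposition~\ref{prop:kappa}).
\end{itemize}

The method rests on a cancellation. Put $S=\sigma(X_1)\cdots\sigma(X_h)$ and $U=Y_1^+\cdots Y_h^+$. For $0<\Re z<\alpha$, outside isolated points,
\[
 \frac{\esp[U^z\ind_{\{Y_m\in B\}}]}{\esp[U^z]}=\frac{\esp[S^z\ind_{\{Y_m\in B\}}]}{\esp[S^z]}\;.
\]
On the line $\Re z=\alpha/2$, both expectations on the left can be estimated from the whole sample at almost the rate $n^{-1/2}$. The right hand side extends beyond $\Re z=\alpha$, and its value at $z=\alpha$ is $\rho(B)$ when $A=(1,\infty)^h$. We carry out this continuation by a convex minimization and control it by the two constants theorem.

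Two ideas come from other problems. \citet{GLL22} eliminate an unknown noise law in multivariate deconvolution by cross-multiplying analytic transforms. Inequalities of three lines type are used to estimate functionals of mixtures by \citet{PW19}. The sources of the other tools are given where they are used.

Section~\ref{sec:cones} describes the conditioning sets. Section~\ref{sec:estimation} defines the estimator and states the results, which are proved in Section~\ref{sec:proofs}. The Appendix deals with analytic continuation, maximal inequalities and the Hill estimator.

We end with some notation. Put $\sigma_j=\sigma(X_j)$, $d=h'+1$, $D=m+h'$, and
\[
 \bV_j=(Y_{j+m},\dots,Y_{j+m+h'})\;,\qquad \bbX_j=(X_{j+1},\dots,X_{j+D})\;.
\]
We write $\mcx$ for the $\sigma$-field of the Gaussian sequence, $x^+=x\vee0$, and $0^z=0$. The class $\mcb$ is either a finite class of Borel subsets of $\Rset^d$ containing $\Rset^d$, or the class of all orthants $\{\mathbf v\in\Rset^d:\mathbf v\leq\mathbf y\}$, $\mathbf y\in(-\infty,\infty]^d$. We set $\|f\|=\sup_{B\in\mcb}|f(B)|$, while $\|\cdot\|_r$ is the $L^r$ norm. The symbol $\Rightarrow$ stands for weak convergence in $\ell^\infty(\mcb)$. The constant $C$ may change from line to line.

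\section{Regular variation on subcones}\label{sec:cones}

For $I\subset\{1,\dots,h\}$ and $s>0$, define a measure on $[0,\infty)^h$ by
\[
 \nu_{I,s}(\rmd\mathbf z)=\prod_{i\in I}sz_i^{-s-1}\rmd z_i\prod_{i\notin I}\delta_0(\rmd z_i)\;.
\]
Its null sets do not depend on $s$.

\begin{hypothesis}\label{hyp:A}
$A$ is a Borel subset of $[0,\infty)^h$. There exist $\eta>0$, an integer $\beta\geq1$ and a family $\mci$ of subsets of $\{1,\dots,h\}$, each with $\beta$ elements, such that
\begin{enumerate}[(i)]
\item $A\subset\bigcup_{I\in\mci}\{\mathbf z:\min_{i\in I}z_i>\eta\}$;
\item $\nu_{I,1}(\partial A)=0$ for all $I\in\mci$, the boundary being taken in $[0,\infty)^h$, and $\nu_{I,1}(A)>0$ for some $I\in\mci$.
\end{enumerate}
\end{hypothesis}

This covers the relatively compact continuity sets of positive measure in all the cones $\mathcal C_{\mathbf j}$ of \citet{KS13}. The next assumption is their Assumption~3, written for the dominating function they use on these cones.

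\begin{hypothesis}\label{hyp:moment}
For a given $p>2\alpha$ and all $I\in\mci$, $\esp\big[\prod_{i\in I}(\sigma_i\vee1)^p\big]<\infty$.
\end{hypothesis}

Put $w_I(s)=\nu_{I,s}(A)$ for $I\in\mci$. By (i), $\nu_{I,s}$-almost every point of $A$ satisfies $\min_{i\in I}z_i>\eta$. Hence $w_I$ is a known, finite, real analytic function on $(0,\infty)$, which is either positive or identically zero. Define, for $0<s<p$,
\begin{equation}\label{eq:rhos}
 S_{j,I}=\prod_{i\in I}\sigma_{j+i}\;,\qquad L_j(s)=\sum_{I\in\mci}w_I(s)S_{j,I}^s\;,\qquad
 \rho_s(B)=\frac{\esp[L_0(s)\ind_{\{\bV_0\in B\}}]}{\esp[L_0(s)]}\;.
\end{equation}
The following representation is due to \citet[Section~2]{KS13}. We include a proof in the present notation.

\begin{lemma}\label{lem:rep}
Under Assumptions~\ref{hyp:A} and~\ref{hyp:moment}, the limit~(\ref{eq:rho}) exists for every Borel set $B$, and $\rho=\rho_\alpha$.
\end{lemma}

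We write $\dot\rho(B)$ for the derivative of $\rho_s(B)$ at $s=\alpha$. It is bounded in $B$.

\subsection{Examples}

In the three examples below, $w_I\equiv1$ for all $I\in\mci$.

\begin{example}\label{ex:all}
For a run of large values, $A=(1,\infty)^h$, $\beta=h$ and $\mci=\{\{1,\dots,h\}\}$.
\end{example}

\begin{example}\label{ex:sum}
For a large sum, $A=\{\mathbf z\in[0,\infty)^2:z_1+z_2>1\}$, $\beta=1$ and $\mci=\{\{1\},\{2\}\}$.
\end{example}

\begin{example}
For $A=\{\mathbf z\in[0,\infty)^3:z_1+z_2>1,\,z_3>1\}$, $\beta=2$ and $\mci=\{\{1,3\},\{2,3\}\}$.
\end{example}

\section{Estimation}\label{sec:estimation}

The observations are $Y_1,\dots,Y_{n+D}$, with $n\geq3$. Let $\hat\alpha$ be a preliminary estimator of $\alpha$ with values in $(0,p/2]$. If $\alpha$ is known, take $\hat\alpha=\alpha$.

For a finitely supported probability measure $\mu$ on $[0,\infty)\times\mci\times\Rset^d$, define the entire functions of $z$
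\[
 M_\mu(z,I,B)=\int u^z\,\mu(\rmd u\times\{I\}\times B)\;,\qquad M_\mu(z)=\sum_{I\in\mci}M_\mu(z,I,\Rset^d)\;.
\]
To compare two such measures, put
\[
 [\mu,\mu'](z,I,B)=M_\mu(z,I,B)M_{\mu'}(z)-M_\mu(z)M_{\mu'}(z,I,B)
\]
and $[\mu,\mu']^*(z)=\max_I\|[\mu,\mu'](z,I,\cdot)\|$. The analogue of~(\ref{eq:rhos}) for $\mu$ is
\[
 \mcr(\mu,s,B)=\frac{\sum_Iw_I(s)M_\mu(s,I,B)}{\sum_Iw_I(s)M_\mu(s,I,\Rset^d)}\;,
\]
which we set to $\delta_{\mathbf 0}(B)$ if the denominator vanishes. The data enter through
\[
 P_n=\frac1{n|\mci|}\sum_{j=1}^n\sum_{I\in\mci}\delta_{(U_{j,I},I,\bV_j)}\;,\qquad U_{j,I}=\prod_{i\in I}Y_{j+i}^+\;.
\]
Let $\mathcal G_n=\{0\}\cup\{\rme^{l/\sqrt n}:l\in\mathbb Z,\ |l|\leq n\}$. Let $\mathcal M_n$ be the set of probability measures $\mu$ on $\mathcal G_n\times\mci\times\{\bV_1,\dots,\bV_n\}$ such that
\[
 M_\mu(\hat\alpha)\geq1/\log n\;,\qquad M_\mu(p)\leq\log n\;.
\]
The estimator is
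\begin{equation}\label{eq:estimator}
 \hat\rho_n(B)=\mcr(\hat\mu_n,\hat\alpha,B)\;,\qquad
 \hat\mu_n\in\mathop{\mathrm{argmin}}_{\mu\in\mathcal M_n}\int_{\Rset}[\mu,P_n]^*\Big(\frac{\hat\alpha}2+\rmi t\Big)\frac{\rmd t}{1+t^2}\;.
\end{equation}
The set $\mathcal M_n$ is a polytope, and it contains the measures carried by $u=1$. The criterion is continuous and convex in the weights of $\mu$. Any measurable choice of minimizer will do, for instance the one of smallest Euclidean norm. Note that $\hat\rho_n$ is a probability measure.

Define
\[
 \kappa=\frac{p-\alpha}{2p-\alpha}\in\Big(\frac13,\frac12\Big)
\]
and
\[
 G_B(\bbX_j)=\frac{L_j(\alpha)\{\pr(\bV_j\in B\mid\mcx)-\rho(B)\}}{\esp[L_0(\alpha)]}\;,\qquad
 T_n(B)=\frac1n\sum_{j=1}^nG_B(\bbX_j)\;.
\]
All our upper bounds follow from one expansion, which needs no second order condition.

\begin{theorem}\label{thm:expansion}
Let Assumptions~\ref{hyp:A} and~\ref{hyp:moment} hold and let $\hat\alpha\to_P\alpha$. For every $\epsilon>0$,
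\begin{equation}\label{eq:expansion}
 \|\hat\rho_n-\rho-(\hat\alpha-\alpha)\dot\rho-T_n\|\leq o_P(1)\{|\hat\alpha-\alpha|+\|T_n\|\}+O_P(n^{-\kappa+\epsilon})\;.
\end{equation}
Moreover, $\{\mcr(\hat\mu_n,\hat\alpha+1/\log n,\cdot)-\hat\rho_n\}\log n$ converges to $\dot\rho$ in probability, uniformly on $\mcb$.
\end{theorem}

When $\alpha$ is unknown we use the Hill estimator. If $\hat u$ is the $(k+1)$-th largest of $Y_1,\dots,Y_n$, put
\begin{equation}\label{eq:hill}
 \hat\alpha=\frac{\sum_{j=1}^n\ind_{\{Y_j>\hat u\}}}{\sum_{j=1}^n\log(Y_j/\hat u)\ind_{\{Y_j>\hat u\}}}\wedge\frac p2\;,
\end{equation}
with $\hat\alpha=p/2$ if $\hat u\leq0$ or the ratio is undefined. Its bias is controlled by a condition which does not involve $A$.

\begin{hypothesis}\label{hyp:second}
There exist $\zeta\geq0$ with $\alpha(1+\zeta)<p$, and a positive non increasing function $\eta^*$, tending to zero and regularly varying with index $-\alpha\zeta$, such that
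\[
 \big|\esp[\log(Z_0/z)\mid Z_0>z]-1/\alpha\big|\leq\eta^*(z)\;,\qquad z\geq1\;.
\]
\end{hypothesis}

This bound holds if $\bar F_Z(z)=cz^{-\alpha}\{1+O(z^{-\alpha\zeta})\}$ with $\zeta>0$. It also follows from Assumption~6 of \citet{KS13}. Indeed, that assumption gives $\bar F_Z(z)=\int_z^\infty\{\alpha+O(\eta^*(x))\}\bar F_Z(x)\rmd x/x$, and $\int_z^\infty\bar F_Z(x)\rmd x/x=\esp[\log(Z_0/z)\ind_{\{Z_0>z\}}]$.

With $F_Y$ the distribution function of $Y_0$ and $u_n=(1/\bar F_Y)^\leftarrow(n/k)$, we impose the usual condition for the Hill estimator:
\begin{equation}\label{eq:k}
 k\to\infty\;,\qquad k/n\to0\;,\qquad\sqrt k\,\eta^*(u_n)\to0\;.
\end{equation}

\subsection{General result: weak dependence}

Let $\mathcal N$ be a standard normal random variable.

\begin{theorem}\label{thm:weak}
Let Assumptions~\ref{hyp:A}, \ref{hyp:moment} and condition~(\ref{eq:weak}) hold.
\begin{enumerate}[(i)]
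\item If $\hat\alpha=\alpha$, then $\|\hat\rho_n-\rho\|=O_P(n^{-\kappa+\epsilon})$ for every $\epsilon>0$.
\item If $\hat\alpha$ is given by~(\ref{eq:hill}), and Assumption~\ref{hyp:second} and~(\ref{eq:k}) hold, then
\[
 \sqrt k\,(\hat\rho_n-\rho)\Rightarrow\alpha\,\mathcal N\,\dot\rho\;.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The limiting variance $\alpha^2\dot\rho(B)^2$ is consistently estimated by Theorem~\ref{thm:expansion}. If it vanishes, the error at $B$ is $o_P(k^{-1/2})$. We do not need Assumptions~2 and~4 of \citet{KS13}, on overlapping windows and on the nesting of the sets $tA$, nor the continuity of the limiting distribution function. Their Corollaries~6 and~7 use moments of order larger than $2\alpha(1+\zeta)$. Here any order larger than $\alpha\max(2,1+\zeta)$ is enough.
\end{remark}

\subsection{General result: long memory}

The functions $G_B$ are centered. Let $\tau$ be their joint Hermite rank: the least $q\geq1$ such that some $G_B$, $B\in\mcb$, is correlated with a polynomial of degree $q$ in $\bbX_0$. Set $\tau=\infty$ if there is none. For an integer $q\leq\tau$, put
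\[
 J_q(B)=\frac1{q!}\,\frac{\rmd^q}{\rmd b^q}\,\esp[G_B(X_1+b,\dots,X_D+b)]\Big|_{b=0}\;.
\]
Let $H_q$ be the monic Hermite polynomial of degree $q$. By \citet{DoM79}, if~(\ref{eq:lrd}) holds and $2q(1-H)<1$, then
\begin{equation}\label{eq:DM}
 \gamma_n^{-q/2}\,\frac1n\sum_{j=1}^nH_q(X_j)\to_d\aleph_q\;,
\end{equation}
where $\aleph_q$ is non degenerate, and is Gaussian only for $q=1$. We take $\aleph_q$ independent of $\mathcal N$.

\begin{theorem}\label{thm:lrd}
Let Assumptions~\ref{hyp:A}, \ref{hyp:moment} and condition~(\ref{eq:lrd}) hold. If $2\tau(1-H)\geq1$, both parts of Theorem~\ref{thm:weak} remain true. Suppose that $2\tau(1-H)<1$, that $\hat\alpha$ is given by~(\ref{eq:hill}), and that Assumption~\ref{hyp:second} and~(\ref{eq:k}) hold.
\begin{enumerate}[(i)]
\item If $k\gamma_n^\tau\to c\in[0,\infty)$, then $\sqrt k\,(\hat\rho_n-\rho)\Rightarrow\alpha\,\mathcal N\,\dot\rho+\sqrt c\;\aleph_\tau J_\tau$.
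\item If $k\gamma_n^\tau\to\infty$, then $\gamma_n^{-\tau/2}(\hat\rho_n-\rho)\Rightarrow\aleph_\tau J_\tau$.
\end{enumerate}
\end{theorem}

Since $G_B$ does not depend on $n$, no stability of Hermite ranks, such as Assumption~5 of \citet{KS13}, is required. The case $0<c<\infty$ has no counterpart in their Theorem~4. We do not exclude that $J_\tau$ vanishes.

\subsection{Optimality}

Fix a set $A$ satisfying Assumption~\ref{hyp:A}, the law of $\{X_j\}$, and constants $\zeta>0$, $0<\alpha_-<\alpha_+$, $p>\alpha_+\max(2,1+\zeta)$ and $K\geq1$. Let $\mathcal P$ be the set of pairs $(\sigma,F_Z)$ such that
\[
 \esp[1/\sigma_0]\leq K\;,\qquad\max_{I\in\mci}\esp\Big[\prod_{i\in I}(\sigma_i\vee1)^p\Big]\leq K\;,
\]
and, for some $\alpha\in[\alpha_-,\alpha_+]$ and $c\in[1/K,K]$,
\begin{equation}\label{eq:hall}
 |z^\alpha\bar F_Z(z)-c|\leq Kz^{-\alpha\zeta}\;,\qquad z\geq1\;.
\end{equation}
Put $r_n=n^{-\zeta/(2\zeta+1)}$ under~(\ref{eq:weak}), and $r_n=n^{-\zeta/(2\zeta+1)}\vee\gamma_n^{1/2}$ under~(\ref{eq:lrd}).

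\begin{theorem}\label{thm:minimax}
Let $\mcb$ be the class of orthants.
\begin{enumerate}[(i)]
\item If $\hat\alpha$ is given by~(\ref{eq:hill}) with $k=\lfloor n^{2\zeta/(2\zeta+1)}\rfloor$, then
\[
 \lim_{x\to\infty}\limsup_{n\to\infty}\,\sup_{\mathcal P}\pr(\|\hat\rho_n-\rho\|>xr_n)=0\;.
\]
\item Assume that $\gamma_1,\dots,\gamma_{m-1}>0$ and that $K$ is large enough. Under~(\ref{eq:lrd}), assume also that $\ell$ is bounded and that $\{X_j\}$ has a spectral density $f$ with $\inf_{0<|\lambda|\leq\pi}|\lambda|^{2H-1}f(\lambda)>0$. Then, for some $x>0$,
\[
 \liminf_{n\to\infty}\,\inf_{\check\rho_n}\,\sup_{\mathcal P}\pr(\|\check\rho_n-\rho\|\geq xr_n)>0\;,
\]
where the infimum is over all estimators based on $Y_1,\dots,Y_{n+D}$.
\end{enumerate}
\end{theorem}

The conditions of (ii) hold for AR(1) processes with a positive coefficient and for fractional Gaussian noise with $H>1/2$. The next result shows that the exponent $\kappa$ cannot be increased, even when $F_Z$ is known.

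\begin{proposition}\label{prop:kappa}
Let $h=1$, $h'=0$, $A=(1,\infty)$, $B=(-\infty,2]$, $\gamma_{m-1}\neq0$, and $\bar F_Z(z)=z^{-\alpha}$ for $z\geq1$. For every $p>\alpha$ there exists $x>0$ such that
\[
 \liminf_{n\to\infty}\,\inf_{\check\rho_n}\,\sup_\sigma\pr\big(|\check\rho_n(B)-\rho(B)|\geq xn^{-(p-\alpha)/(2p-\alpha)}\big)>0\;,
\]
where the supremum is over the bounded functions $\sigma\geq1$ with $\esp[\sigma_0^p]\leq2^{p+2}$.
\end{proposition}

The exponent $(p-\alpha)/(2p-\alpha)$ increases with $p$ and equals $\zeta/(2\zeta+1)$ at $p=\alpha(1+\zeta)$. Thus the rate $n^{-\zeta/(2\zeta+1)}$ is out of reach under a bound on a moment of order $p<\alpha(1+\zeta)$.

\subsection{Examples}

For the comparisons, let $\eta^*(z)=Cz^{-\alpha\zeta}$ with $\zeta>0$. Then~(\ref{eq:k}) allows any normalization $\sqrt k=o(n^{\zeta/(2\zeta+1)})$. Student's distribution with four degrees of freedom has $\alpha=4$ and $\zeta=1/2$, so that this bound is $n^{1/4}$.

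\subsubsection{Example~\ref{ex:all} continued}

For this Student noise, Corollary~6 of \citet{KS13} allows normalizations up to $n^{1/(2h+2)}$. This is $n^{1/6}$ for $h=2$ and $n^{1/12}$ for $h=5$, against $n^{1/4}$ for every $h$ here.

The limits are explicit when $h'=0$ and the unknown function is $\sigma=\exp$. Put $g=\sum_{i=1}^h\gamma_{m-i}$ and $\Psi(y)=\rho((-\infty,y])$. Exponential tilting gives $\rho_s((-\infty,y])=F_Y(y\rme^{-sg})$. Hence, at $B=(-\infty,y]$ with $y\neq0$, we have $\dot\rho=-gy\Psi'(y)$ and $J_1=-y\Psi'(y)$. So $\tau=1$ for the class of orthants, and the limit in Theorem~\ref{thm:lrd}(i) is $-(\alpha g\,\mathcal N+\sqrt c\,\aleph_1)\,y\Psi'(y)$.

\subsubsection{Example~\ref{ex:sum} continued}

There can be a gain even though $\beta=1$. The bias condition in Corollary~7 of \citet{KS13} contains the additional term $u_n^{-1}\int_0^{u_n}\bar F_Z(s)\rmd s$. For $\alpha>1$, this replaces $\zeta$ by $\zeta\wedge\alpha^{-1}$. For the Student noise, it limits the normalization to $n^{1/6}$, against $n^{1/4}$ here.

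\begin{remark}
Our results concern the estimator~(\ref{eq:estimator}), and not the exceedance estimator. For $h=1$ and unknown $\alpha$, the normalization $\sqrt k$ is the one already known. The method relies on the product structure and on the independence of $\{X_j\}$ and $\{Z_j\}$, and it takes a valid moment order $p$ as input. We make no claim about its performance in small samples.
\end{remark}

\section{Proofs}\label{sec:proofs}

We use Potter's bound \citep[Theorem~1.5.6]{BGT89} in the following form. If $g$ is positive, bounded, non increasing and regularly varying with index $-a$, and if $a'>a$, then $g(t/u)\leq Cg(t)(u\vee1)^{a'}$ for all $t\geq1$ and $u>0$.

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Fix $\mathbf u\in(0,\infty)^h$ and put $\mathbf W=(u_1Z_1,\dots,u_hZ_h)$. The event $\{\mathbf W\in tA\}$ is covered by the events $E_I=\{\mathbf W\geq\mathbf 0,\ \min_{i\in I}W_i>\eta t\}$, $I\in\mci$. With $c_0=\pr(Z_0\geq0)^{h-\beta}>0$, we have
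\[
 \pr(E_I)\sim c_0\,\eta^{-\alpha\beta}\bar F_Z(t)^\beta\prod_{i\in I}u_i^\alpha\;,\qquad
 \pr(E_I\cap E_{I'})=O(\bar F_Z(t)^{\beta+1})\quad(I\neq I')\;.
\]
Given $E_I$, the vector $\mathbf W/t$ converges weakly in $[0,\infty)^h$ to the restriction of $\eta^{\alpha\beta}\nu_{I,\alpha}$ to $\{\min_{i\in I}z_i>\eta\}$. By Assumption~\ref{hyp:A}(ii),
\[
 \pr(\mathbf W\in tA)/\bar F_Z(t)^\beta\to c_0\sum_Iw_I(\alpha)\prod_{i\in I}u_i^\alpha\;.
\]
For $t\geq1$, the left hand side is at most $C\sum_I\prod_{i\in I}(u_i\vee1)^p$. Since $m>h$, the vectors $(Y_1,\dots,Y_h)$ and $\bV_0$ are independent given $\mcx$. Conditioning on $\mcx$ and dominated convergence give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
We compare $\hat\mu_n$ with the unobservable measure
\[
 Q_n=\frac1{n|\mci|}\sum_{j=1}^n\sum_{I\in\mci}\delta_{(S_{j,I},I,\bV_j)}\;.
\]
Using $Q_n$ rather than its expectation keeps the fluctuations of the volatility out of the analytic continuation, which would amplify them. For $0<s\leq p$ and $I\in\mci$,
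\begin{equation}\label{eq:basic}
 \frac1{n|\mci|}\sum_{j=1}^n(S_{j,I}\wedge1)^p\leq M_{Q_n}(s,I,\Rset^d)\leq M_{Q_n}(s)\leq1+M_{Q_n}(p)\;.
\end{equation}
The last term has bounded expectation. The first one has a fixed positive expectation, and its variance tends to zero by~(\ref{eq:arcones}). So all these quantities are bounded and bounded away from zero in probability, uniformly in $s$.

For $0<\Re z<\alpha$, put $\varphi(z)=(\esp[(Z_0^+)^z])^\beta$ and
\[
 e_n(z,I,B)=M_{P_n}(z,I,B)-\varphi(z)M_{Q_n}(z,I,B)\;,\qquad e_n^*(z)=\sum_I\|e_n(z,I,\cdot)\|\;.
\]
The function $\varphi$ is holomorphic, it is bounded on $0<\Re z\leq3\alpha/4$, and $\varphi(\alpha/2)>0$. Write $\langle f\rangle=\int f(\hat\alpha/2+\rmi t)(1+t^2)^{-1}\rmd t$. Since $\hat\alpha$ is consistent, we may work on the event $|\hat\alpha-\alpha|\leq b$, for any fixed $b>0$. The following claims hold for every $\epsilon>0$. They are proved below.

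\begin{claim}\label{claim:noise}
$\langle e_n^*\rangle=O_P(n^{-1/2+\epsilon})$.
\end{claim}

\begin{claim}\label{claim:line}
$\langle|\varphi|\,[\hat\mu_n,Q_n]^*\rangle=O_P(n^{-1/2+\epsilon})$.
\end{claim}

\begin{claim}\label{claim:oracle}
$\|\mcr(\hat\mu_n,s,\cdot)-\mcr(Q_n,s,\cdot)\|=O_P(n^{-\kappa+\epsilon})$, uniformly in $s\in[\hat\alpha,\hat\alpha+1/\log n]$.
\end{claim}

By Claim~\ref{claim:oracle}, it remains to expand
\[
 \mcr(Q_n,s,B)=\frac{N_n(s,B)}{N_n(s,\Rset^d)}\;,\qquad N_n(s,B)=\frac1n\sum_{j=1}^nL_j(s)\ind_{\{\bV_j\in B\}}\;.
\]
On a neighbourhood of $\alpha$, $L_j$ and its first two derivatives are bounded by $C\sum_I(1+S_{j,I}^{p/2})$, which is square integrable. Together with~(\ref{eq:basic}), this shows that $\partial_s^2\mcr(Q_n,s,B)=O_P(1)$, uniformly in $B$ and in $s$ near $\alpha$.

Apply Lemma~\ref{lem:max} with $r=2$ and Lemma~\ref{lem:chain} with $q=1$ to the weights $L_j(\alpha)$ and $L_j'(\alpha)$. They show that $N_n(\alpha,\cdot)$ and $\partial_sN_n(\alpha,\cdot)$ differ from their expectations by $o_P(1)$, uniformly on $\mcb$. Hence $\|\partial_s\mcr(Q_n,\alpha,\cdot)-\dot\rho\|\to_P0$. By the bound on the second derivative,
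\[
 \sup\big\{\|\partial_s\mcr(Q_n,s,\cdot)-\dot\rho\|:|s-\alpha|\leq|\hat\alpha-\alpha|+1/\log n\big\}\to_P0\;.
\]
The mean value theorem now gives the last assertion of the theorem, and also
\[
 \|\mcr(Q_n,\hat\alpha,\cdot)-\mcr(Q_n,\alpha,\cdot)-(\hat\alpha-\alpha)\dot\rho\|\leq o_P(1)|\hat\alpha-\alpha|\;.
\]
Finally,
\[
 \mcr(Q_n,\alpha,B)-\rho(B)=\frac{\esp[L_0(\alpha)]\,T_n(B)+n^{-1}\sum_{j=1}^nL_j(\alpha)\{\ind_{\{\bV_j\in B\}}-\pr(\bV_j\in B\mid\mcx)\}}{N_n(\alpha,\Rset^d)}\;.
\]
The denominator is $\esp[L_0(\alpha)]+o_P(1)$. By Lemma~\ref{lem:max}, the second term of the numerator is $O_P(\sqrt{\log n/n})$, uniformly on $\mcb$. This proves~(\ref{eq:expansion}).
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:noise}]
Choose $r\in(1,2)$ with $1/r<1/2+\epsilon$, and then $b>0$ with $r(\alpha/2+2b)<\alpha$. In the strip $|\Re z-\alpha/2|\leq2b$, the variables $\xi_j=U_{j,I}^z-\varphi(z)S_{j,I}^z$ are bounded in $L^r$, uniformly in $z$. Given $\mcx$, $\xi_j$ is centered and independent of $\bV_j$. Lemma~\ref{lem:max} therefore gives $\esp[e_n^*(z)]\leq Cn^{-1/2+\epsilon}$ in this strip.

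Each $e_n(\cdot,I,B)$ is holomorphic, so it equals its average over discs of radius $b$. Thus, if $|\hat\alpha-\alpha|\leq2b$,
\[
 e_n^*(\hat\alpha/2+\rmi t)\leq\frac1{\pi b^2}\iint_{x^2+y^2\leq4b^2}e_n^*\big(\alpha/2+x+\rmi(t+y)\big)\,\rmd x\,\rmd y\;.
\]
The right hand side does not involve $\hat\alpha$. Integrate it against $(1+t^2)^{-1}\rmd t$ and take expectations.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:line}]
For every $\mu$,
\[
 ([\mu,P_n]-\varphi\,[\mu,Q_n])(z,I,B)=M_\mu(z,I,B)\sum_{I'}e_n(z,I',\Rset^d)-M_\mu(z)e_n(z,I,B)\;.
\]
If $\mu\in\mathcal M_n$, its transforms are bounded by $1+\log n$ on $0<\Re z\leq p$. By Claim~\ref{claim:noise},
\begin{equation}\label{eq:contrast}
 \sup_{\mu\in\mathcal M_n}\big|\langle[\mu,P_n]^*\rangle-\langle|\varphi|\,[\mu,Q_n]^*\rangle\big|\leq2(1+\log n)\langle e_n^*\rangle=O_P(n^{-1/2+\epsilon})\;.
\end{equation}
Let $Q_n'$ be obtained from $Q_n$ by rounding each $S=S_{j,I}$ down to the nearest point $S'$ of $\mathcal G_n$. By Markov's inequality, all the $S_{j,I}$ are below $\rme^{\sqrt n}$ with probability tending to one. In that case, either $S'=0$ and $S<\rme^{-\sqrt n}$, or $0\leq\log(S/S')\leq n^{-1/2}$. So, for $a=\Re z>0$,
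\begin{equation}\label{eq:round}
 |S^z-S'^z|\leq S^a\min(2,|z|n^{-1/2})+\rme^{-a\sqrt n}\;.
\end{equation}
In particular $M_{Q_n'}(\hat\alpha)=M_{Q_n}(\hat\alpha)+o_P(1)$. Also $M_{Q_n'}(p)\leq M_{Q_n}(p)$. By~(\ref{eq:basic}), $Q_n'\in\mathcal M_n$ with probability tending to one. Since $[Q_n,Q_n]=0$, (\ref{eq:round}) also yields
\[
 [Q_n',Q_n]^*(z)\leq2M_{Q_n}(a)\big\{M_{Q_n}(a)\min(2,|z|n^{-1/2})+\rme^{-a\sqrt n}\big\}\;,
\]
whence $\langle|\varphi|\,[Q_n',Q_n]^*\rangle=O_P(n^{-1/2}\log n)$. When $Q_n'\in\mathcal M_n$, we have $\langle[\hat\mu_n,P_n]^*\rangle\leq\langle[Q_n',P_n]^*\rangle$ by definition of $\hat\mu_n$. Applying~(\ref{eq:contrast}) to both sides proves the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:oracle}]
Put $K_n=2(1+\log n)(1+M_{Q_n}(p))$, so that $1\leq K_n=O_P(\log n)$. For all $I$ and $B$, the function $F=[\hat\mu_n,Q_n](\cdot,I,B)/K_n$ is entire and $|F|\leq1$ on $0<\Re z\leq p$. Let $0<\theta<2\kappa$. By Lemma~\ref{lem:two} with $a=\hat\alpha/2$, with probability tending to one,
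\[
 [\hat\mu_n,Q_n]^*(s)\leq CK_n\langle|\varphi|\,[\hat\mu_n,Q_n]^*\rangle^\theta\qquad\text{for all }s\in[\hat\alpha,\hat\alpha+1/\log n]\;.
\]
By Claim~\ref{claim:line}, and since $\theta$ is arbitrary, the left hand side is $O_P(n^{-\kappa+\epsilon})$ for every $\epsilon>0$. For $\hat\alpha\leq s\leq2\hat\alpha$, Jensen's inequality gives $M_{\hat\mu_n}(s)\geq M_{\hat\mu_n}(\hat\alpha)^{s/\hat\alpha}\geq(\log n)^{-2}$. Dividing by $M_{\hat\mu_n}(s)M_{Q_n}(s)$, we obtain, for every $\epsilon>0$ and uniformly in $s$, $I$ and $B$,
\[
 \frac{M_{\hat\mu_n}(s,I,B)}{M_{\hat\mu_n}(s)}-\frac{M_{Q_n}(s,I,B)}{M_{Q_n}(s)}=O_P(n^{-\kappa+\epsilon})\;.
\]
These ratios lie in $[0,1]$, and $\mcr$ is a quotient of two linear combinations of them, with bounded coefficients $w_I(s)$. For $Q_n$, the denominator is bounded away from zero in probability, by~(\ref{eq:basic}) and Assumption~\ref{hyp:A}(ii). The claim follows.
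\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:weak} and~\ref{thm:lrd}]
Under~(\ref{eq:weak}), or under~(\ref{eq:lrd}) with $2\tau(1-H)\geq1$, Lemma~\ref{lem:T} gives $\|T_n\|=O_P(n^{-1/2+\epsilon})$ for every $\epsilon>0$. Then $T_n$ is absorbed in the last term of~(\ref{eq:expansion}). This settles the case $\hat\alpha=\alpha$.

Now let $\hat\alpha$ be the Hill estimator, and choose $\zeta'\in(\zeta,p/\alpha-1)$. The quantity $\eta^*(u_n)$ is a regularly varying function of $n/k$ with index $-\zeta$. So~(\ref{eq:k}) implies $\sqrt k(k/n)^{\zeta'}\to0$, that is, $\sqrt k=o(n^{\zeta'/(2\zeta'+1)})$. Since $\zeta'/(2\zeta'+1)<\kappa$, the last term of~(\ref{eq:expansion}) is $o_P(k^{-1/2})$ for small $\epsilon$. In the cases where $T_n$ has been absorbed, Lemma~\ref{lem:hill}(i) concludes the proof.

If $2\tau(1-H)<1$, Lemmas~\ref{lem:T} and~\ref{lem:hill}(i) give, uniformly on $\mcb$,
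\[
 \hat\rho_n-\rho=k^{-1/2}\alpha\,\mathcal N_n\,\dot\rho+J_\tau\,\frac1n\sum_{j=1}^nH_\tau(X_j)+o_P(k^{-1/2}+\gamma_n^{\tau/2})\;.
\]
The sum is $\mcx$-measurable, and $\esp[\rme^{\rmi t\mathcal N_n}\mid\mcx]\to_P\rme^{-t^2/2}$. Hence $\mathcal N_n$ and the left hand side of~(\ref{eq:DM}) converge jointly to the independent pair $(\mathcal N,\aleph_\tau)$. Both statements of Theorem~\ref{thm:lrd} follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(i)]
It suffices to prove that $\|\hat\rho_n-\rho\|=O_P(r_n)$ when the model varies with $n$ in $\mathcal P$. Passing to a subsequence, we may assume that its tail index $\alpha_n$ converges to some $\alpha_\infty$. By Lemma~\ref{lem:hill}(ii), $\hat\alpha-\alpha_n=O_P(k^{-1/2})$.

The constants in Lemmas~\ref{lem:max}--\ref{lem:T} do not depend on $(\sigma,F_Z)$. Apart from these lemmas and Lemma~\ref{lem:two}, the proof of Theorem~\ref{thm:expansion} uses the model only through four bounds, all uniform along the sequence.
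\begin{itemize}
\item $\esp[S_{0,I}^p]\leq K$.
\item $\esp[(S_{0,I}\wedge1)^p]\geq1/C$, because $\pr(\min_{1\leq i\leq h}\sigma_i>1/(2hK))\geq1/2$.
\item For each $a<\alpha_\infty$, $\esp[(Z_0\vee1)^a]\leq C$ for large $n$, because $\bar F_Z(z)\leq2Kz^{-\alpha_n}$.
\item $\varphi(\alpha_\infty/2)\geq1/C$, because~(\ref{eq:hall}) bounds $\bar F_Z(z_0)$ from below at a point $z_0\geq1$ depending only on $\mathcal P$.
\end{itemize}
Center the strip in Claim~\ref{claim:noise} at $\alpha_\infty/2$, and apply Lemma~\ref{lem:two} with $\alpha_\infty$; by the last two bounds its constants do not depend on $n$. Then~(\ref{eq:expansion}) holds along the sequence, with $\kappa=(p-\alpha_\infty)/(2p-\alpha_\infty)>\zeta/(2\zeta+1)$, and $\|\dot\rho\|$ stays bounded. By Lemma~\ref{lem:T} with $q=1$, $\esp\|T_n\|$ is $O(n^{-1/2}\log^dn)$ under~(\ref{eq:weak}) and $O(\gamma_n^{1/2})$ under~(\ref{eq:lrd}). Every term of the expansion is thus $O_P(r_n)$.
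\end{proof}

For the lower bounds we use the two point method \citep[Chapter~2]{Tsy09}. If two models give laws $\pr_0,\pr_1$ to the observations and have targets $\rho^{(0)},\rho^{(1)}$, then every estimator satisfies
\begin{equation}\label{eq:lecam}
 \max_{i=0,1}\pr_i\Big(\|\check\rho_n-\rho^{(i)}\|\geq\tfrac12\|\rho^{(0)}-\rho^{(1)}\|\Big)\geq\frac{1-\mathrm{TV}(\pr_0,\pr_1)}2\geq\frac{\rme^{-\mathrm{KL}}}4\;.
\end{equation}
Here TV is the total variation distance, and KL is the Kullback--Leibler divergence in either order. The same holds for the error at a single set $B$. Both TV and KL can only increase when latent variables are added to the observations.

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(ii)]
\emph{Dependence of the target on $\alpha$.} Take $\sigma=\exp$ and $Z_0\geq1$. Put $B_y=\{\mathbf v:v_1\leq\rme^y\}$, $g_I=\sum_{i\in I}\gamma_{m-i}>0$ and $q_I(s)=w_I(s)\esp[S_{0,I}^s]/\esp[L_0(s)]$. Tilting by $S_{0,I}^s$ shifts $X_m$ by $sg_I$. Thus, for all $s>0$,
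\begin{equation}\label{eq:mixture}
 \rho_s(B_y)=\sum_Iq_I(s)\,\Phi(y-sg_I)\;,
\end{equation}
where $\Phi$ is the distribution function of $X_0+\log Z_0$, which is smooth with $\Phi'>0$. The function $\lambda(s)=s\sum_Iq_I(s)g_I$ does not depend on $F_Z$. It is real analytic and unbounded on $(0,\infty)$, so $\lambda'(\alpha_0)\neq0$ for some $\alpha_0\in(\alpha_-,\alpha_+)$. Since $\sum_Iq_I'=0$, (\ref{eq:mixture}) gives $\int\partial_s\rho_s(B_y)\rmd y=-\lambda'(s)$. Let model~0 have $\bar F_0(z)=z^{-\alpha_0}$ for $z\geq1$. In this model, $\dot\rho(B_y)\neq0$ for some $y$, which we fix.

\emph{The rate $n^{-\zeta/(2\zeta+1)}$.} We change the tail beyond a high level, as in the lower bounds for $\alpha$ of \citet{HW84} and \citet{CK15}. Put $\delta=n^{-\zeta/(2\zeta+1)}$, $u=\delta^{-1/(\alpha_0\zeta)}$ and $\alpha_1=\alpha_0+\delta$. Model~1 has $\sigma=\exp$, $\bar F_1=\bar F_0$ on $(-\infty,u]$, and $\bar F_1(z)=u^\delta z^{-\alpha_1}$ for $z>u$. We have $u^\delta\to1$ and, for $1\leq z\leq u$,
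\[
 |z^{\alpha_1}\bar F_1(z)-u^\delta|=u^\delta-z^\delta\leq u^\delta\delta\log(u/z)\leq\frac{u^\delta\delta\,(u/z)^{\alpha_1\zeta}}{\alpha_1\zeta}=\frac{u^{\delta(1+\zeta)}}{\alpha_1\zeta}\,z^{-\alpha_1\zeta}\;.
\]
So both models belong to $\mathcal P$ for large $K$ and $n$. Moreover,
\[
 \mathrm{KL}(F_0,F_1)=u^{-\alpha_0}\Big\{\frac\delta{\alpha_0}-\log\Big(1+\frac\delta{\alpha_0}\Big)\Big\}\leq\frac{u^{-\alpha_0}\delta^2}{2\alpha_0^2}=\frac1{2\alpha_0^2n}\;,
\]
so the divergence between the laws of the observations is bounded. Replacing $F_0$ by $F_1$ changes $\Phi$ by at most $\sup|F_1-F_0|\leq u^{-\alpha_0}\delta/\alpha_0=o(\delta)$. By~(\ref{eq:mixture}), $\rho^{(1)}(B_y)-\rho^{(0)}(B_y)\sim\delta\dot\rho(B_y)$, and~(\ref{eq:lecam}) applies.

\emph{The rate $\gamma_n^{1/2}$ under~(\ref{eq:lrd}).} Since $\ell$ is bounded, it suffices to obtain the rate $b=n^{H-1}$. Let model~1 now have noise law $F_0$ and $\sigma(x)=\rme^{x+b}$. Then $\rho^{(1)}(B_y)=\rho^{(0)}(B_{y-b})$, so that $\|\rho^{(1)}-\rho^{(0)}\|\geq b/C$. Put $N=n+D$, let $\Gamma$ be the covariance matrix of $(X_1,\dots,X_N)$, and let $\mathbf e=(1,\dots,1)'$. The two models differ by a shift of the Gaussian vector, so $\mathrm{KL}\leq b^2\mathbf e'\Gamma^{-1}\mathbf e/2$. For $\mathbf c\in\Rset^N$, Parseval's identity and the Cauchy--Schwarz inequality give
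\[
 (\mathbf c'\mathbf e)^2\leq C\int_{-\pi}^\pi\Big|\sum_jc_j\rme^{\rmi jt}\Big|^2f(t)\rmd t\int_{-\pi}^\pi\Big(N\wedge\frac\pi{|t|}\Big)^2|t|^{2H-1}\rmd t\leq CN^{2-2H}\,\mathbf c'\Gamma\mathbf c\;.
\]
Taking $\mathbf c=\Gamma^{-1}\mathbf e$ yields $\mathbf e'\Gamma^{-1}\mathbf e\leq CN^{2-2H}$, an order which goes back to \citet{Ade74}. Thus KL is bounded, and~(\ref{eq:lecam}) concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
Put $R=n^{1/(2p-\alpha)}$ and $q=R^{-p}$. Model~0 has $\sigma(x)=1$ for $x\leq0$ and $\sigma(x)=2$ for $x>0$. In model~1, the value 2 is replaced by $2R$ when the fractional part of $\Theta x$ is less than $q$. Here $\Theta$ is a large number, to be chosen.

Fix $n$ and let $\Theta\to\infty$. The vector $(X_1,\dots,X_{n+D})$ has a density (see Appendix~\ref{app:max}). By the Riemann--Lebesgue lemma, the fractional parts of the $\Theta X_j$ are asymptotically i.i.d.\ uniform and independent of the signs of the $X_j$. The vector of volatilities takes finitely many values. So its law converges in total variation to that of a limiting model, in which each volatility equal to 2 in model~0 is multiplied by $R$ independently with probability $q$. The law of the observations also converges in total variation, and $\esp[\sigma_0^p]$ and $\rho(B)$ converge.

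In the limiting model, $\esp[\sigma_0^p]\leq2^{p+1}$. Given the signs, the observations are independent. The likelihood ratio of $RZ_0$ with respect to $Z_0$ is $R^\alpha\ind_{\{z>R\}}$. So the conditional law of each observation has chi-square divergence at most $q^2(R^\alpha-1)\leq1/n$ from its conditional law in model~0. Therefore $\mathrm{KL}\leq(n+D)/n$.

In model~0 and in the limiting model, $Y_m\leq2$ if and only if $X_m\leq0$ and $Z_m\leq2$, almost surely. Hence
\[
 \rho(B)=(1-2^{-\alpha})\frac{a_-+\lambda a_+}{1+\lambda}\;,\qquad a_\pm=\pr(X_m\leq0\mid\pm X_1>0)\;,\quad\lambda=\esp[\sigma_1^\alpha\mid X_1>0]\;.
\]
We have $a_+\neq a_-$ since $\gamma_{m-1}\neq0$. The two values of $\lambda$ are $2^\alpha$ and $2^\alpha\{1+q(R^\alpha-1)\}$. So the targets differ by a quantity of exact order $qR^\alpha=n^{-(p-\alpha)/(2p-\alpha)}$. For each $n$, choose $\Theta$ large enough and apply~(\ref{eq:lecam}).
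\end{proof}

\appendix

\begin{center}
\Large\bf Appendix
\end{center}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Analytic continuation with an unknown factor}

We use the two constants theorem for a strip \citep[Lemma~1.3.8]{Gra14} in the following form. Let $F$ be entire with $|F|\leq1$ on $a\leq\Re z\leq p$. Let $a<s<p$, $w=p-a$ and $x=(s-a)/w$. Then, for every Borel set $E\subset\Rset$,
\begin{equation}\label{eq:harmonic}
 \log|F(s)|\leq\int_E\log|F(a+\rmi t)|\,\omega_{a,s}(t)\,\rmd t\;,\qquad
 \omega_{a,s}(t)=\frac{\sin\pi x}{2w\{\cosh(\pi t/w)-\cos\pi x\}}\;,
\end{equation}
and $\int_{\Rset}\omega_{a,s}=(p-s)/(p-a)$. The next lemma allows for a factor $\varphi$ which may vanish on the line $\Re z=a$, or decay along it.

\begin{lemma}\label{lem:two}
Let $p>2\alpha>0$, $K\geq1$ and $0<\theta<2\kappa$. There exist $b>0$ and $C$ with the following property. Let $|2a-\alpha|\leq b$ and $|s-\alpha|\leq b$. Let $\varphi$ be holomorphic on $\alpha/4<\Re z<3\alpha/4$, with $|\varphi|\leq K$ and $|\varphi(\alpha/2)|\geq1/K$. If $F$ is entire and $|F|\leq1$ on $a\leq\Re z\leq p$, then
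\[
 |F(s)|\leq C\Big(\int_{\Rset}|\varphi F|(a+\rmi t)\frac{\rmd t}{1+t^2}\Big)^\theta\;.
\]
\end{lemma}

\begin{proof}
The total mass of $\omega_{\alpha/2,\alpha}$ is $2\kappa$. So we can choose $b\leq\alpha/4$, $T$ and $\theta'>\theta$ such that $\int_{-T}^T\omega_{a,s}\geq\theta'$ for all admissible $a$ and $s$. These densities are uniformly bounded.

As $\eta\to0$, the Lebesgue measure of $\{|t|\leq T:|\varphi(a+\rmi t)|<\eta\}$ tends to zero, uniformly in the admissible $a$ and $\varphi$. Otherwise it would stay bounded away from zero along a sequence $(a_l,\varphi_l,\eta_l)$ with $\eta_l\to0$. By Montel's theorem we may assume that $a_l\to a$ and that $\varphi_l\to\varphi$ locally uniformly. Since $\varphi(\alpha/2)\neq0$, the limit has finitely many zeros on $a+\rmi[-T,T]$. The indicators of the sets then tend to zero almost everywhere, which is a contradiction.

Hence there is $\eta>0$ such that, for all admissible $a$, $s$ and $\varphi$, some set $E\subset[-T,T]$ satisfies $\int_E\omega_{a,s}=\theta$ and $|\varphi(a+\rmi t)|\geq\eta$ on $E$. By~(\ref{eq:harmonic}) and Jensen's inequality,
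\[
 |F(s)|\leq\Big(\frac1\theta\int_E|F(a+\rmi t)|\,\omega_{a,s}(t)\rmd t\Big)^\theta\;.
\]
On $E$, we have $\omega_{a,s}(t)\leq C|\varphi(a+\rmi t)|/(1+t^2)$.
\end{proof}

\section{Maximal inequalities and Hermite expansions}\label{app:max}

In this section, the constants do not depend on $\sigma$ or $F_Z$.

\begin{lemma}\label{lem:max}
Let $\xi_j=\xi(\bbX_j,Z_{j+1},\dots,Z_{j+D})$ be complex valued and let $1\leq r\leq2$. Then
\[
 \esp\sup_{B\in\mcb}\Big|\frac1n\sum_{j=1}^n\big\{\xi_j\ind_{\{\bV_j\in B\}}-\esp[\xi_j\ind_{\{\bV_j\in B\}}\mid\mcx]\big\}\Big|\leq Cn^{1/r-1}\sqrt{\log n}\,\|\xi_0\|_r\;.
\]
\end{lemma}

\begin{proof}
Split the sum according to the residue of $j$ modulo $D$. Within each class, the terms are independent given $\mcx$, and we symmetrize them with independent random signs. The class $\mcb$ picks out at most $C(n+1)^d$ subsets of $\{\bV_1,\dots,\bV_n\}$. Given the data, the maximal inequality for sub-Gaussian variables bounds the expected supremum of a symmetrized sum by $C\sqrt{\log n}\,(\sum_j|\xi_j|^2)^{1/2}$. Finally, $\esp(\sum_j|\xi_j|^2)^{1/2}\leq\esp(\sum_j|\xi_j|^r)^{1/r}\leq n^{1/r}\|\xi_0\|_r$.
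\end{proof}

Since $\gamma_n\to0$, the spectral measure of $\{X_j\}$ has no atoms, so all its covariance matrices are nonsingular. For $q\geq1$, let $(\phi_l)$ be an orthonormal basis of the polynomials of degree less than $q$ in $\bbX_0$. For $f\in L^2(\bbX_0)$, put $\Pi_qf=f-\sum_l\esp[f\phi_l]\phi_l$. After standardization of $\bbX_0$, Lemma~1 of \citet{Arc94} gives
\[
 |\esp[\Pi_qf(\bbX_0)\,\Pi_qf(\bbX_j)]|\leq C\max_{|i|<D}|\gamma_{j+i}|^q\,\|f\|_2^2\;.
\]
Consequently,
\begin{equation}\label{eq:arcones}
 \esp\Big[\Big(\frac1n\sum_{j=1}^n\Pi_qf(\bbX_j)\Big)^2\Big]\leq Cv_n(q)\|f\|_2^2\;,\qquad v_n(q)=\frac1n\sum_{j=0}^{n+D}|\gamma_j|^q\geq\frac1n\;.
\end{equation}
Under~(\ref{eq:weak}), $v_n(q)=O(1/n)$. Under~(\ref{eq:lrd}), $v_n(q)=O(\gamma_n^q)$ if $2q(1-H)<1$, and $v_n(q)=O(n^{-1+\epsilon})$ for every $\epsilon>0$ otherwise. The next lemma adapts the chaining argument of \citet{DT89}.

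\begin{lemma}\label{lem:chain}
Let $W\in L^2(\bbX_0)$ and $f_B(\bbX_0)=W\,\pr(\bV_0\in B\mid\mcx)$. Put $\Lambda(B)=n^{-1}\sum_{j=1}^n\Pi_qf_B(\bbX_j)$. Then $\esp\|\Lambda\|\leq C(\log n)^dv_n(q)^{1/2}\|W\|_2$.
\end{lemma}

\begin{proof}
We may assume that $W\geq0$ and $\|W\|_2=1$. The map $\Lambda$ is additive, and $\lambda(B)=\esp[f_B]$ is a measure of mass at most one. For a finite partition $\mathcal Q$ of $\Rset^d$, we have $\sum_{B\in\mathcal Q}f_B^2\leq W^2$. So~(\ref{eq:arcones}) gives
\begin{equation}\label{eq:partition}
 \esp\Big[\max_{B\in\mathcal Q}\Lambda(B)^2\Big]\leq Cv_n(q)\;.
\end{equation}
This settles the case of a finite class.

Consider the orthants. For each coordinate, let $y_1,\dots,y_{n-1}$ be the quantiles of orders $l/n$ of the normalized marginal of $\lambda$. The sets $\emptyset$, $(-\infty,y_l)$, $(-\infty,y_l]$ and $\Rset$ form a chain with at most $2n$ members. Call a product of members of these $d$ chains a grid set. Every orthant $B$ lies between grid sets $B^-\subset B\subset B^+$ with $\lambda(B^+\setminus B^-)\leq d/n$. Group the successive differences in each chain into dyadic blocks. This produces at most $C(\log n)^d$ partitions of $\Rset^d$ such that every grid set is a disjoint union of at most one cell from each. By~(\ref{eq:partition}), the maximum of $|\Lambda|$ over the grid sets satisfies the required bound.

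If $\lambda(E)\leq d/n$, then $|\esp[f_E\phi_l]|\leq\lambda(E)^{1/2}(\esp[W\phi_l^2])^{1/2}\leq Cn^{-1/2}$. As $f_E\geq0$, this implies $\Lambda(E)\geq-\Delta$, where
\[
 \Delta=Cn^{-1/2}\sum_l\Big|\frac1n\sum_{j=1}^n\phi_l(\bbX_j)\Big|\;,\qquad\esp[\Delta]\leq Cn^{-1/2}\;.
\]
Taking $E=B\setminus B^-$ and $E=B^+\setminus B$ gives $\Lambda(B^-)-\Delta\leq\Lambda(B)\leq\Lambda(B^+)+\Delta$.
\end{proof}

\begin{lemma}\label{lem:T}
Let $W=L_0(\alpha)/\esp[L_0(\alpha)]$ and let $q\leq\tau$ be a positive integer. Then $\|J_q\|\leq C\|W\|_2$ and $\esp\|T_n\|\leq C(\log n)^dv_n(q)^{1/2}\|W\|_2$. If~(\ref{eq:lrd}) holds and $2q(1-H)<1$, then
\[
 \esp\Big\|T_n-J_q\,\frac1n\sum_{j=1}^nH_q(X_j)\Big\|\leq\epsilon_n\gamma_n^{q/2}\|W\|_2\;,
\]
where $\epsilon_n\to0$ does not depend on $(\sigma,F_Z)$.
\end{lemma}

\begin{proof}
We have $G_B=f_B-\rho(B)f_{\Rset^d}$ and $G_B=\Pi_qG_B$, so Lemma~\ref{lem:chain} bounds $\esp\|T_n\|$. The Wick products of degree $q$ form a basis of the $q$-th chaos of $\bbX_0$. Hence
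\[
 G_B=\sum_{1\leq i_1\leq\dots\leq i_q\leq D}c_{\mathbf i}(B)\,{:}X_{i_1}\cdots X_{i_q}{:}\;+\;\Pi_{q+1}G_B\;,\qquad|c_{\mathbf i}(B)|\leq C\|W\|_2\;.
\]
Expectation after shifting all coordinates by $b$ is a continuous linear form on $L^2(\bbX_0)$, and it maps a Wick product of degree $l$ to $b^l$. Applying it to the chaos expansion of $G_B$ shows that $J_q(B)=\sum_{\mathbf i}c_{\mathbf i}(B)$.

Assume~(\ref{eq:lrd}) and $2q(1-H)<1$. By Lemma~\ref{lem:chain}, the contribution of $\Pi_{q+1}G_B$ to $T_n$ has expected norm at most $C(\log n)^dv_n(q+1)^{1/2}\|W\|_2=o(\gamma_n^{q/2})\|W\|_2$. By Wick's formula, the covariance at lag $l$ between any two Wick products of degree $q$ is equivalent to $q!\gamma_l^q$ as $|l|\to\infty$. So the stationary sequence ${:}X_{j+i_1}\cdots X_{j+i_q}{:}-H_q(X_j)$ has autocovariances $o(\gamma_l^q)$, and its sample mean has variance $o(\gamma_n^q)$. Summing over $\mathbf i$ completes the proof.
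\end{proof}

\section{The Hill estimator}

The asymptotic normality of the Hill estimator in this model is due to \citet[Corollary~2.7]{KS11}. We follow their conditioning on $\mcx$. A proof is needed because we use fewer moments, conditional convergence and uniformity.

\begin{lemma}\label{lem:hill}
Let $\hat\alpha$ be given by~(\ref{eq:hill}).
\begin{enumerate}[(i)]
\item Under Assumptions~\ref{hyp:moment}, \ref{hyp:second} and~(\ref{eq:k}), $\sqrt k(\hat\alpha-\alpha)=\alpha\mathcal N_n+o_P(1)$, where $\esp[\rme^{\rmi t\mathcal N_n}\mid\mcx]\to_P\rme^{-t^2/2}$ for all $t$.
\item If the model varies with $n$ in $\mathcal P$ and $k=\lfloor n^{2\zeta/(2\zeta+1)}\rfloor$, then $\sqrt k(\hat\alpha-\alpha)=O_P(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha<p/2$, it suffices to consider the untruncated estimator. Put $\psi(x)=(\log x-1/\alpha)\ind_{\{x>1\}}$, $\chi(z)=\esp[\psi(Z_0/z)]$, $\hat s=\hat u/u_n$, and
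\begin{align*}
 F_n(s)&=\frac1k\sum_{j=1}^n\ind_{\{Y_j>u_ns\}}\;,& W_n(s)&=\sqrt k\{F_n(s)-\esp[F_n(s)\mid\mcx]\}\;,\\
 b_n(s)&=\frac1{\sqrt k}\sum_{j=1}^n\chi\Big(\frac{u_ns}{\sigma_j}\Big)\;,& \Xi_n(s)&=\frac1{\sqrt k}\sum_{j=1}^n\psi\Big(\frac{Y_j}{u_ns}\Big)-b_n(s)\;.
\end{align*}
Then $\Xi_n(s)=\int_s^\infty W_n(x)\rmd x/x-W_n(s)/\alpha$, and
\begin{equation}\label{eq:hilldec}
 \sqrt k\,(1/\hat\alpha-1/\alpha)=\{\Xi_n(\hat s)+b_n(\hat s)\}/F_n(\hat s)\;.
\end{equation}
We prove (i) in four steps.

\emph{The threshold.} By Potter's bound, $\bar F_Z(u_ns/\sigma_0)/\bar F_Z(u_n)\to s^{-\alpha}\sigma_0^\alpha$ in $L^1$. In particular $n\bar F_Z(u_n)/k\to1/\esp[\sigma_0^\alpha]$. Also $n^{-1}\sum_j\sigma_j^\alpha\to_P\esp[\sigma_0^\alpha]$ by~(\ref{eq:arcones}), and $\esp[W_n(s)^2]\leq n\bar F_Y(u_ns)/k$. Hence $F_n(s)\to_Ps^{-\alpha}$ for each $s$. By monotonicity, $\hat s\to_P1$ and $F_n(\hat s)\to_P1$.

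\emph{Equicontinuity.} Let $0<b\leq1/2$. Symmetrize given $\mcx$, order the $Y_j$ which fall in $(u_n(1-b),u_n(1+b)]$, and apply Doob's inequality to the partial sums of the signs. This gives
\[
 \esp\sup_{|s-1|\leq b}|W_n(s)-W_n(1+b)|\leq4\Big\{\frac nk\pr(1-b<Y_0/u_n\leq1+b)\Big\}^{1/2}\leq C\sqrt b+o(1)\;.
\]
Since $\esp|W_n(x)|\leq C$ for $x\geq1/2$, it follows that $\Xi_n(\hat s)-\Xi_n(1)\to_P0$.

\emph{The bias.} Put $g=\eta^*\bar F_Z$, which is regularly varying with index $-\alpha(1+\zeta)>-p$. We have $|\chi(z)|\leq g(z)$ for $z\geq1$ and $|\chi(z)|\leq Cz^{-p}$ for $z<1$. By Potter's bound and $t^{-p}\leq Cg(t)$, we get $|\chi(t/u)|\leq Cg(t)(u\vee1)^p$ for $t\geq1$ and $u>0$. Therefore $\esp\sup_{s\geq1/2}|b_n(s)|\leq C\sqrt k\,\eta^*(u_n)\to0$.

\emph{The conditional limit.} Let $\mathcal E$ be a standard exponential variable. For $l=1,2,3$ and $u>0$, regular variation gives
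\[
 \lim_{t\to\infty}\esp[|\psi(uZ_0/t)|^l]/\bar F_Z(t)=u^\alpha\alpha^{-l}\esp[|\mathcal E-1|^l]\;.
\]
Now $\esp[|\psi(Z_0/z)|^l]$ is at most $C\bar F_Z(z)$ for $z\geq1$, and at most $Cz^{-p/2}$ for $z<1$. So the ratio is bounded by $C(u\vee1)^{p/2}$ for $t\geq1$, and the convergence holds in $L^2$ at $u=\sigma_0$. With $\psi_j=\psi(Y_j/u_n)$, we obtain
\[
 \frac1k\sum_{j=1}^n\esp[\psi_j^2\mid\mcx]\to_P\frac1{\alpha^2}\;,\quad
 \frac1k\sum_{j=1}^n(\esp[\psi_j\mid\mcx])^2\to_P0\;,\quad
 \frac1{k^{3/2}}\sum_{j=1}^n\esp[|\psi_j|^3\mid\mcx]\to_P0\;.
\]
Lyapunov's theorem applies conditionally on $\mcx$ to $\mathcal N_n=-\alpha\Xi_n(1)$. With~(\ref{eq:hilldec}), this proves (i).

For (ii), take instead $u_n=(c\,\esp[\sigma_0^\alpha]\,n/k)^{1/\alpha}$. The factor $c\,\esp[\sigma_0^\alpha]$ is bounded and bounded away from zero on $\mathcal P$. Since $\chi(z)=\int_z^\infty\bar F_Z(x)\rmd x/x-\bar F_Z(z)/\alpha$, (\ref{eq:hall}) gives, for all $z>0$ and uniformly on $\mathcal P$,
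\[
 |\bar F_Z(z)-cz^{-\alpha}|+|\chi(z)|\leq Cz^{-\alpha(1+\zeta)}\;.
\]
Hence, for $s\geq1/2$,
\[
 \esp\Big|\frac nk\bar F_Z\Big(\frac{u_ns}{\sigma_0}\Big)-\frac{s^{-\alpha}\sigma_0^\alpha}{\esp[\sigma_0^\alpha]}\Big|\leq C\Big(\frac kn\Big)^\zeta\;.
\]
With this bound, the first two steps apply to the varying model. Moreover, $\esp\sup_{s\geq1/2}|b_n(s)|\leq C\sqrt k(k/n)^\zeta\leq C$. Finally, $\bar F_Y(y)\leq Cy^{-\alpha}$ for all $y>0$, so $\esp[\Xi_n(1)^2]\leq(n/k)\esp[\psi(Y_0/u_n)^2]\leq C$. Now~(\ref{eq:hilldec}) gives (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Adenstedt(1974)]{Ade74}
R.~K. Adenstedt. On large-sample estimation for the mean of a stationary random sequence. \emph{Annals of Statistics}, 2:1095--1107, 1974.

\bibitem[Arcones(1994)]{Arc94}
M.~A. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Annals of Probability}, 22:2242--2274, 1994.

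\bibitem[Bilayi-Biakana et~al.(2019)]{BIK19}
C.~Bilayi-Biakana, G.~Ivanoff and R.~Kulik. The tail empirical process for long memory stochastic volatility models with leverage. \emph{Electronic Journal of Statistics}, 13:3453--3484, 2019.

\bibitem[Bilayi-Biakana et~al.(2020)]{BKS20}
C.~Bilayi-Biakana, R.~Kulik and P.~Soulier. Statistical inference for heavy tailed series with extremal independence. \emph{Extremes}, 23:1--33, 2020. arXiv:1804.10948.

\bibitem[Bingham et~al.(1989)]{BGT89}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1989.

\bibitem[Carpentier and Kim(2015)]{CK15}
A.~Carpentier and A.~K.~H. Kim. Adaptive and minimax optimal estimation of the tail coefficient. \emph{Statistica Sinica}, 25:1133--1144, 2015.

\bibitem[Davis and Mikosch(2009)]{DM09}
R.~A. Davis and T.~Mikosch. The extremogram: a correlogram for extreme events. \emph{Bernoulli}, 15:977--1009, 2009.

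\bibitem[Dehling and Taqqu(1989)]{DT89}
H.~Dehling and M.~S. Taqqu. The empirical process of some long-range dependent sequences with an application to $U$-statistics. \emph{Annals of Statistics}, 17:1767--1783, 1989.

\bibitem[Dobrushin and Major(1979)]{DoM79}
R.~L. Dobrushin and P.~Major. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 50:27--52, 1979.

\bibitem[Gassiat et~al.(2022)]{GLL22}
\'E.~Gassiat, S.~Le~Corff and L.~Leh\'ericy. Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Annals of Statistics}, 50:303--323, 2022. arXiv:2006.14226.

\bibitem[Grafakos(2014)]{Gra14}
L.~Grafakos. \emph{Classical Fourier Analysis}. Third edition, Springer, 2014.

\bibitem[Hall and Welsh(1984)]{HW84}
P.~Hall and A.~H. Welsh. Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Annals of Statistics}, 12:1079--1084, 1984.

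\bibitem[Kulik and Soulier(2011)]{KS11}
R.~Kulik and P.~Soulier. The tail empirical process for long memory stochastic volatility sequences. \emph{Stochastic Processes and their Applications}, 121:109--134, 2011. arXiv:1001.2916.

\bibitem[Kulik and Soulier(2013)]{KS13}
R.~Kulik and P.~Soulier. Estimation of limiting conditional distributions for the heavy tailed long memory stochastic volatility process. \emph{Extremes}, 16:203--239, 2013. arXiv:1108.3136.

\bibitem[Kulik and Soulier(2015)]{KS15}
R.~Kulik and P.~Soulier. Heavy tailed time series with extremal independence. \emph{Extremes}, 18:273--299, 2015. arXiv:1307.1501.

\bibitem[Polyanskiy and Wu(2019)]{PW19}
Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.

\bibitem[Scheffel et~al.(2026)]{SOS26}
I.~Scheffel, M.~Oesting and G.~Stupfler. Central limit theory for serial tail dependence estimators in heavy-tailed long memory linear time series. arXiv:2608.10944, 2026.

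\bibitem[Tsybakov(2009)]{Tsy09}
A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\end{thebibliography}

\end{document}
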